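\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand{\Ot}[1]{\ensuremath{\tilde{\mathcal{O}}(#1)}}
\newcommand{\PL}{\ensuremath{\mathsf{PL}}}
\newcommand{\Pal}{\ensuremath{\mathsf{Pal}}}
\newcommand{\lf}{\ensuremath{\diamond}}
\newcommand{\ta}{\mathtt{a}}
\newtheorem{thrm}{Theorem}
\newtheorem{lemm}[thrm]{Lemma}

\begin{document}

\begin{frontmatter}
\title{A Sublinear Quantum Algorithm for Palindromic $k$-Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a quantum algorithm that decides whether a string of length $n$ is a concatenation of $k$ palindromes using $2^{\Oh{k}}\Ot{\sqrt n}$ queries. For every fixed $k$ it runs in $\Ot{\sqrt n}$ time, which is optimal up to logarithmic factors. The algorithm also handles constraints on the lengths of the factors, and it determines the palindromic lengths of all prefixes up to the value $k$. We show that for $k\le\log n$ the exponential dependence on $k$ is necessary, both for computing these prefix values and for recognizing concatenations of $k$ palindromes of length at least two. The lower bounds are based on words that describe walks in trees.
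\end{abstract}
\end{frontmatter}

\section{Introduction}

Concatenations of palindromes are a classical test case for string algorithms. Let $\Pal$ be the set of non-empty palindromes. Let $\Pal_{\mathrm{ev}}$ consist of those of even length, and $\Pal_{>1}$ of the \emph{nontrivial} ones, which have length at least two. The palindromic length $\PL(S)$ of a string $S$ is the least $k$ such that $S\in\Pal^k$. For example, $aabcb$ belongs to $\Pal_{>1}^2$, whereas $abb$ has palindromic length two but has no factorization into nontrivial palindromes.

The study of these languages goes back to Knuth, Morris and Pratt~\cite{KMP77}. Galil and Seiferas~\cite{GS78} recognized $\Pal_{>1}^*$, and concatenations of $k\le4$ palindromes, in linear time. The case of an arbitrary fixed $k$ was solved more than three decades later by Kosolobov, Rubinchik and Shur~\cite{KRS15}, and Rubinchik and Shur~\cite{RS20} then removed the dependence on $k$. The palindromic lengths of all prefixes can be computed in $\Oh{n\log n}$ time~\cite{FGKK14,ISIBT14}, and even in linear time~\cite{BKRS17}.

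A quantum algorithm can query the letters of $S$ in superposition, and so it may finish in sublinear time. For example, $\Ot{\sqrt n}$ time suffices for string matching~\cite{RV03} and for finding a longest palindromic substring~\cite{LS23}, where $\tilde{\mathcal O}$ hides factors polylogarithmic in $n$. Aaronson, Grier and Schaeffer~\cite{AGS19} classified the regular languages by their quantum query complexity and showed that context-free languages escape this classification. Among concatenations of palindromes, $\Pal$ is recognized with $\Oh{\sqrt n}$ queries by Grover search, and Khadiev and Serov~\cite{KS24} recognized $\Pal_{\mathrm{ev}}^2$ with $\Ot{\sqrt n}$ queries. They use the fact that a product of two palindromes is a rotation of its own reverse, so that one string matching call suffices. We know of no earlier sublinear bound for any $k\ge3$.

Two questions therefore arise. Does the quadratic speedup extend to every fixed $k$? If so, how does the cost grow with $k$? For the second question there are precedents of two kinds. An edit distance or a Lempel--Ziv factorization of size $k$ can be found with $\Ot{\sqrt{kn}}$ queries~\cite{GJKT24}, while for Dyck words of depth $k$ the dependence on $k$ is exponential~\cite{Amb20}.

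In this paper, we answer the first question positively. With $2^{\Oh{k}}\Ot{\sqrt n}$ queries we determine all factorizations of all prefixes of $S$ into at most $k$ palindromes. For fixed $k$, this yields $\Ot{\sqrt n}$-time recognition of $\Pal^k$, $\Pal_{\mathrm{ev}}^k$ and $\Pal_{>1}^k$. We answer the second question for recognizing $\Pal_{>1}^k$ and for computing the palindromic lengths of the prefixes up to the value $k$. For $k\le\log n$, both problems have query complexity $2^{\Theta(k)}\sqrt n$, up to logarithmic factors. We do not settle the dependence on $k$ for the single question of whether $S\in\Pal^k$; there our lower bound is only $\Omega(\sqrt{kn})$.

We use the known fact that long palindromes with nearby centers lie in a common periodic substring and form an arithmetic progression~\cite{ABG95,MIISNH09,FGKK14}. The closest structural result is due to Bathie, Ellert and Starikovskaya~\cite{BES24}, who read the whole string and represent its prefixes in $\Pal^k$ in $\Oh{6^{k^2}\log^k n}$ space. Instead of representing these prefixes, we bound the number of different neighborhoods that their ends can have at each scale. The idea of learning equalities between substrings by quantum queries, and then finishing classically, has been used for approximate pattern matching~\cite{KNW25}.

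\section{Long Palindromes in a Window}\label{sec:window}

All our algorithms have bounded error. Their running time counts queries, elementary gates and classical operations. We extend $S[1..n]$ in both directions with a padding letter. \emph{Cut} $x$ is the gap between $S[x]$ and $S[x+1]$, and the \emph{fragment} $(x,y]$ is the occurrence of $S[x+1..y]$ between the cuts $x$ and $y$. We call $x+y$ the \emph{sum} of this fragment, and write $C(x,\ell)=(x-\ell,x+\ell]$.

We need two quantum subroutines. On fragments of length $\Oh{L}$, read in either direction, $\Ot{\sqrt L}$ time suffices to find the first mismatch between two fragments~\cite{DH96}, and to find the leftmost occurrence of one fragment in another (by~\cite{RV03} and binary search). We assume for now that these subroutines make no errors.

Translations $x\mapsto x+t$ and reflections $x\mapsto s-x$ of the cuts also act on fragments. A translation \emph{copies} a fragment if the image spells the same string, and a reflection copies it if the image spells the reversed string. A \emph{rule} is a pair $(I,\Gamma)$, where $I$ is a fragment and $\Gamma$ is either a single reflection or a set
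\[
\Gamma_{s,p}=\{x\mapsto x+ip,\ \ x\mapsto s+ip-x \ :\ i\in\mathbb Z\}.
\]
We require that $\gamma$ copies $F$ whenever $\gamma\in\Gamma$ and both $F$ and $\gamma F$ lie in $I$. Passing from such an $F$ to $\gamma F$ is called a \emph{move}. A move can be undone by a move, and it applies to every subfragment of $F$ as well. The rule \emph{certifies} $F$ if $F$ lies in $I$ and some reflection in $\Gamma$ maps $F$ to itself. A fragment that can be moved to a certified fragment is a palindrome.

A window may contain many long palindromes. The following lemma shows that, near their ends, they expose only a constant number of new neighborhoods of each size.

\begin{lemm}\label{lem:inspect}
Let $z$ be a cut, $L$ a power of two and $V=C(z,2L)$. In $\Ot{\sqrt L}$ time we can compute $\Oh{1}$ rules and, for every power of two $\ell\le L/4$, a set $A_\ell$ of $\Oh{1}$ cuts, such that the following holds for every palindrome $(u,v]$ in $V$ with $v-u>L/4$.
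\begin{enumerate}
\item[\rm(1)] One of the rules certifies $(u,v]$.
\item[\rm(2)] For every such $\ell$ and every $w\in\{u,v\}$, either
\begin{enumerate}
\item[\rm(a)] one move takes $C(w,\ell)$ to $C(u+v-w,\ell)$, or
\item[\rm(b)] at most one move takes $C(w,\ell)$ to some $C(w',\ell)$ with $w'$ at distance at most $\ell$ from $A_\ell$.
\end{enumerate}
\end{enumerate}
\end{lemm}

\begin{proof}
Let $P_s$ be the longest palindrome in $V$ with sum $s$. To \emph{record} $s$ means to compute $P_s$ by a mismatch search, output the rule consisting of $P_s$ and its reflection, and put both ends of $P_s$ into every $A_\ell$. If $L<32$, we record all $\Oh{1}$ possible sums.

Otherwise let $g=L/32$. We process each of the $\Oh{1}$ multiples $c$ of $g$ for which $J=C(c,2g)$ lies in $V$. Call $s\in[2c,2c+2g)$ a \emph{candidate} if $x\mapsto s-x$ copies $J$. This means that the reverse of the string spelled by $J$ occurs in the fragment $J+(s-2c)$. A palindrome that is longer than $L/4=8g$ and has its sum in $[2c,2c+2g)$ contains $J$. Thus the sum of every palindrome considered in the lemma is a candidate for some $c$.

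We search for the two smallest candidates. If there is only one, we record it. Suppose that there are two, $s_1<s_2$, and let $p=s_2-s_1$. The difference of any two candidates is a period of $J$ smaller than $|J|/2$. By the periodicity lemma~\cite{FW65}, it is a multiple of the smallest period $p_0$ of $J$. The union of the first two occurrences then has period $p_0$, so $s_1+p_0$ is a candidate. Hence $p=p_0$, and all candidates are congruent to $s_1$ modulo $p$.

Two mismatch searches give the maximal extension $I=(\alpha,\beta]$ of $J$ in $V$ with period $p$. Let $U$ be the doubly infinite string with period $p$ that agrees with $S$ on $I$. The intersection of $J$ with its image under $x\mapsto s_1-x$ is a palindrome with sum $s_1$ and length greater than $p$. So $U$ and its mirror image under this reflection agree on $p$ consecutive letters, and are equal. Therefore $(I,\Gamma_{s_1,p})$ is a rule, and we output it.

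Consider a candidate $s<\alpha+\beta$. The fragment $(\alpha,s-\alpha]$ is a palindrome inside $I$. Either $\alpha$ is the left end of $V$, or
\[
S[\alpha]\ne U[\alpha]=U[s-\alpha+1]=S[s-\alpha+1].
\]
In both cases $P_s=(\alpha,s-\alpha]$. Symmetrically, $P_s=(s-\beta,\beta]$ for a candidate $s>\alpha+\beta$. We record the remaining sum $\alpha+\beta$. Finally, we add to $A_\ell$ the cuts $\alpha$, $\alpha+\ell$ and $\beta$, and the at most six cuts strictly between $\alpha$ and $\alpha+3p$ that are congruent to $s_1-\alpha$ or $s_1-\beta$ modulo $p$.

Now let $s=u+v$ and $P_s=(u-e,v+e]$. Some rule certifies $P_s$, which proves~(1). If $e\ge\ell$, the same rule gives~(2a). Otherwise $w$ is at distance less than $\ell$ from an end $q$ of $P_s$. If $s$ was recorded, (2b) holds without a move.

If $s$ was not recorded, then $P_s$ lies in a fragment $I=(\alpha,\beta]$ as above. Again no move is needed if $w$ is at distance at most $\ell$ from $\alpha$ or $\beta$. In the remaining case, $C(w,\ell)$ lies in $I$ and $q$ is congruent to $s_1-\alpha$ or $s_1-\beta$. A translation by a multiple of $p$ moves $C(w,\ell)$ to $C(w',\ell)$ with $\alpha+\ell\le w'<\alpha+\ell+p$. If $p\le\ell$, then $w'$ is within distance $\ell$ of $\alpha+\ell$. If $p>\ell$, then $w'$ is within distance $\ell$ of the cut $q+w'-w$, which lies strictly between $\alpha$ and $\alpha+3p$ and so belongs to $A_\ell$.
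\end{proof}

\section{Factorization with Few Queries}\label{sec:algorithm}

In this section, we apply Lemma~\ref{lem:inspect} in $k$ rounds, one for each factor. Let $L_{\max}$ be the least power of two that is at least $2n$, and call the powers of two up to $L_{\max}$ \emph{scales}. For each scale $\ell$ we maintain a set $Z(\ell)$ of cuts, and we denote its value after $j$ rounds by $Z_j(\ell)$. The algorithm is shown in Figure~\ref{fig:algorithm}.

\begin{figure}[t]
\begin{tabbing}
00: \=\qquad\=\qquad\=\qquad\=\kill
{\bf Algorithm} \texttt{Learn-rules}$(S[1..n],k)$\\
1:\>$Z(\ell)\leftarrow\{0\}$ for every scale $\ell$\\
2:\>{\bf for} $j\leftarrow1$ {\bf to} $k$ {\bf do}\\
3:\>\>$Z'\leftarrow Z$\\
4:\>\>{\bf foreach} scale $L\ge2$ and $z\in Z(L)$ {\bf do}\\
5:\>\>\>$Z'(L/2)\leftarrow Z'(L/2)\cup\{z-L,z,z+L\}$\\
6:\>\>\>apply Lemma~\ref{lem:inspect} to $(z,L)$ and output its rules\\
7:\>\>\>{\bf foreach} scale $\ell\le L/4$ {\bf do} $Z'(\ell)\leftarrow Z'(\ell)\cup A_\ell$\\
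8:\>\>$Z\leftarrow Z'$
\end{tabbing}
\caption{Learning rules that account for all factorizations of prefixes into at most $k$ palindromes. Only line 6 queries the string.}
\label{fig:algorithm}
\end{figure}

\begin{lemm}\label{lem:invariant}
Let $j\le k$ and $x\le n$, and consider a factorization of $S[1..x]$ into $j$ palindromes. Using the rules output by the algorithm,
\begin{enumerate}
\item[\rm(1)] each factor can be taken to a certified fragment by fewer than $3^j$ moves;
\item[\rm(2)] for each scale $\ell$, fewer than $3^j$ moves take $C(x,\ell)$ to some $C(y,\ell)$ with $y$ at distance at most $\ell$ from $Z_j(\ell)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We use induction on $j$. The case $j=0$ is immediate. Let $P=(x',x]$ be the last factor, and let $L$ be the scale with $L/4<|P|\le L/2$. By induction, fewer than $3^{j-1}$ moves take $C(x',L)$ into $C(z,2L)$ for some $z\in Z_{j-1}(L)$. Let $\gamma$ be the composition of these moves. Round $j$ applies Lemma~\ref{lem:inspect} to $(z,L)$, and $\gamma P$ is one of the palindromes considered there. This proves~(1).

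For $\ell=L_{\max}$, claim (2) holds without moves because $0\in Z_j(\ell)$.

Suppose that $L/2\le\ell<L_{\max}$. Then $C(x,\ell)$ lies in $C(x',2\ell)$. The moves provided by induction for the latter fragment take $x$ to a cut within distance $2\ell+|P|\le3\ell$ of some $z'\in Z_{j-1}(2\ell)$. Line~5 puts $z'-2\ell$, $z'$ and $z'+2\ell$ into $Z_j(\ell)$, which gives~(2).

Finally, suppose that $\ell\le L/4$. Both $C(x,\ell)$ and $C(x',\ell)$ lie in $C(x',L)$, so the moves of $\gamma$ apply to them. We use Lemma~\ref{lem:inspect}(2) with $w=\gamma(x)$. In case~(b) we are done by line~7. In case~(a), we move $C(x,\ell)$ to $C(\gamma(x),\ell)$, then to $C(\gamma(x'),\ell)$, and then back to $C(x',\ell)$. From there we continue by induction, since $Z_{j-1}(\ell)\subseteq Z_j(\ell)$. The number of moves is at most $3(3^{j-1}-1)+1<3^j$.
\end{proof}

A single round can multiply the number of cuts by $\Theta(\log n)$. However, the new cuts belong to smaller scales, and these are cheaper to process. Let
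\[
\Phi_j=\sum_\ell |Z_j(\ell)|\sqrt\ell ,
\]
where the sum is over all scales. Then $\Phi_0=\Oh{\sqrt n}$, and round $j$ makes $\Ot{\Phi_{j-1}}$ queries. Each $z\in Z_{j-1}(L)$ contributes $\Oh{1}$ cuts to each scale $\ell\le L$, and the sum of $\sqrt\ell$ over these scales is $\Oh{\sqrt L}$. Hence $\Phi_j=\Oh{\Phi_{j-1}}$, with an absolute constant, and so $\Phi_j\le2^{\Oh{j}}\Oh{\sqrt n}$.

If $k>\log n$, we can afford to read all of $S$. Otherwise there are $n^{\Oh{1}}$ subroutine calls, and $\Oh{\log n}$ repetitions of each make all of them correct with high probability. By Lemma~\ref{lem:invariant}(1), at most $k$ consecutive fragments starting at cut $0$ and ending by cut $n$ are all palindromes if and only if each can be taken to a certified fragment by fewer than $3^k$ moves. Testing this needs no further queries, and we have proved the following.

\begin{thrm}\label{thm:queries}
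With $2^{\Oh{k}}\Ot{\sqrt n}$ quantum queries we can compute a description of all factorizations of all prefixes of $S[1..n]$ into at most $k$ palindromes.
\end{thrm}

In particular, by trying $k=1,2,\dots$ we can compute $\PL(S)$ with $2^{\Oh{\PL(S)}}\Ot{\sqrt n}$ queries. For fixed $k$, the classical postprocessing is fast as well.

\begin{thrm}\label{thm:time}
For every fixed $k$, membership in $\Pal^k$, $\Pal_{\mathrm{ev}}^k$ and $\Pal_{>1}^k$ can be decided, and a factorization found if one exists, in $\Ot{\sqrt n}$ quantum time.
\end{thrm}

\begin{proof}
The algorithm in Figure~\ref{fig:algorithm} takes $\Ot{\sqrt n}$ time and outputs $\Oh{\log^k n}$ rules. For each of the $k$ factors we guess a sequence of fewer than $3^k$ moves and a certifying rule. For each move we guess only its rule and whether it is a translation or a reflection. As $k$ is fixed, there are polylogarithmically many guesses, and we try them all.

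The remaining unknowns are the cuts $0=x_0<x_1<\dots<x_k=n$ and the integer $i$ in each use of a set $\Gamma_{s,p}$. The ends of all intermediate fragments are affine functions of these unknowns. Hence the validity of the moves and of the certification is a system of linear equations and inequalities. So are the conditions $x_j-x_{j-1}\ge2$ and, with one more unknown each, the conditions that $x_j-x_{j-1}$ is even. We obtain an integer program with $\Oh{1}$ variables and constraints and with $\Oh{\log n}$-bit coefficients. Lenstra's algorithm~\cite{Len83} solves it in polylogarithmic time.
\end{proof}

\section{Simple Lower Bounds}\label{sec:simple}

Let $Q(f)$ denote the bounded-error quantum query complexity of $f$. We use the following results. Parity of $N$ bits has complexity $\Theta(N)$, and deciding whether at least $t$ of $N$ bits are ones has complexity $\Theta(\sqrt{tN})$ for $1\le t\le N/2$~\cite{BBCMW01}. For total Boolean functions $f$ and $g$, applying $f$ to the values of $g$ on disjoint inputs has complexity $\Theta(Q(f)Q(g))$~\cite{HLS07,Rei11}. We always let $g$ test whether a string $y\in\{0,1\}^\ell$ equals $0^\ell$, so that $Q(g)=\Theta(\sqrt\ell)$. In our reductions, each letter of the constructed string depends on at most one input bit, and so each query to it can be simulated by $\Oh{1}$ queries to the input.

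We first confirm that Theorem~\ref{thm:time} is optimal up to logarithmic factors.

\begin{lemm}\label{lem:sqrt}
Let $1\le k\le n/3$. Deciding whether $S\in\Pal^k$, or whether $\PL(S)\le k$, requires $\Omega(\sqrt{kn})$ queries. Recognizing $\Pal_{>1}^k$, or $\Pal_{\mathrm{ev}}^k$ for even $n$, requires $\Omega(\sqrt n)$ queries.
\end{lemm}

\begin{proof}
Encode each of $\lfloor(n-1)/3\rfloor$ bits as $\mathtt{aaa}$ if it is zero and as $\mathtt{abc}$ if it is one, and pad with $\ta$ to length $n$. All nontrivial palindromes in this string are powers of $\ta$. If the input has $t$ ones, then $\PL(S)=3t+1$, and $S\in\Pal^k$ if and only if $3t+1\le k$. Membership in the other two languages holds if and only if $t=0$.
\end{proof}

The exponential bounds use the following words. Let $T$ be a rooted ordered tree with at least one edge, in which each node has at most four children. If the $i$th child of a node has depth $j$, we label the edge above it with the letter $(i,j\bmod3)$. For a leaf $v$, let $w(v)$ be the letter $\lf$. For a node $v$ with children $v_1,\dots,v_b$, reached by edges labeled $e_1,\dots,e_b$, let
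\[
w(v)=E_1\cdots E_{b-1}E_bE_{b-1}\cdots E_1,\qquad\text{where } E_i=e_i\,w(v_i)\,e_i .
\]
Every $w(v)$ and every $E_i$ is a palindrome. The word $w=w(\mathrm{root})$ describes a closed walk in $T$, in which an edge letter crosses an edge and $\lf$ stays at a leaf. Thus every cut of $w$ is located at a node.

\begin{lemm}\label{lem:tree}
Every nontrivial palindrome in $w$ is centered at a letter $\lf$. Two letters placed symmetrically in it either cross the same edge in opposite directions or stay at the same leaf. In particular, its two ends are at the same node.
\end{lemm}

\begin{proof}
Different edges at a node have different labels, and the walk never crosses an edge twice in a row or stays twice in a row. So adjacent letters differ, and all palindromes have odd length.

Consider a letter that crosses an edge of depth $j$. One of its neighbors in $w$ crosses an edge of depth $j-1$ or $j$, and the other is $\lf$ or crosses an edge of depth $j+1$. These neighbors differ, so the center of a nontrivial palindrome must be $\lf$.

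Read outwards from the center, the two halves start at the same leaf and have the same letters. Since a node and a letter determine the next step, they follow the same walk.
\end{proof}

We can now hide exponentially many independent search problems in the prefixes of small palindromic length. Recursively nested palindromes were used in a similar way in~\cite{BES24} to prove a lower bound on encoding size.

\begin{thrm}\label{thm:array}
There is a constant $\varepsilon>0$ such that, for $1\le k\le\log n$ and over a fixed alphabet, $\Omega(2^{\varepsilon k}\sqrt n)$ quantum queries are needed to compute the values $\PL(S[1..x])$, $1\le x\le n$, with values greater than $k$ replaced by $\infty$.
\end{thrm}

\begin{proof}
By Lemma~\ref{lem:sqrt} we may assume that $h=\lfloor(k-1)/4\rfloor\ge1$. Let $T$ be the complete 4-ary tree of height $h$. Then $w$ has $7^h$ letters $\lf$ and fewer than $3\cdot7^h$ other letters. Let $\ell=\lfloor n/(8\cdot7^h)\rfloor$, and give each leaf $\lambda$ an input $y_\lambda\in\{0,1\}^\ell$. Replace every $\lf$ at $\lambda$ by the palindrome $0^\ell y_\lambda\lf y_\lambda^R0^\ell$, where $y^R$ is the reverse of $y$. Pad the result to length $n$ with a new letter, and call it $S$.

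Let $x$ be the cut at which the first replacement for $\lambda$ begins, and let $x'=x+2\ell$. The prefix $S[1..x]$ consists of at most three images of words $E_i$ and one edge letter per level. So $\PL(S[1..x])\le4h$.

No palindrome in $S[1..x']$ contains both $S[x]$ and $S[x+1]$. Indeed, erasing the letters $0$ and $1$ from it would leave a palindrome in $w$ that ends with the first crossing of the edge above $\lambda$. By Lemma~\ref{lem:tree}, this would be a single letter. The original palindrome would then be centered at $S[x]$, but $S[x+1]$ is $0$ and $S[x]$ is not preceded by $0$. Hence
\[
\PL(S[1..x'])=\PL(S[1..x])+\PL(0^\ell y_\lambda).
\]
The last term is one if and only if $y_\lambda=0^\ell$. As $4h+1\le k$, the output reveals this bit for all $4^h$ leaves. Computing the parity of these bits requires $\Omega(4^h\sqrt\ell)=\Omega((4/\sqrt7)^h\sqrt n)$ queries.
\end{proof}

\section{A Lower Bound for Nontrivial Palindromes}\label{sec:nontrivial}

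In this section, we show that the exponential dependence is necessary even for the one-bit question of whether $S\in\Pal_{>1}^k$. The difficulty is that a search for one successful leaf would cost only the square root of the number of leaves. We will therefore force a factorization to visit several leaves, and to choose them consistently.

Sherstov~\cite[Theorem~1.1]{She22} proved that for every $\delta>0$ and every $N$ there is a DNF formula on $N$ variables whose width depends only on $\delta$ and whose approximate degree is $\Omega(N^{1-\delta})$. Approximate degree is at most twice the quantum query complexity~\cite{BBCMW01}. We take $\delta=0.1$ and replace the negated literals by new variables, which cannot decrease the query complexity by more than a constant factor. This gives a constant $d$ and, for every even $N$, a monotone formula
\[
f=\bigvee_{\tau=1}^{m}\ \bigwedge_{j=1}^{d}\xi_{i(\tau,j)}
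\]
in variables $\xi_1,\dots,\xi_N$, with $m\le N^d$ and $Q(f)=\Omega(N^{0.9})$. Short terms are filled up by repeating a variable. Our input is $y=(y_1,\dots,y_N)$ with $y_i\in\{0,1\}^\ell$, and $\xi_i$ is true if $y_i=0^\ell$. Deciding whether $y$ satisfies $f$ requires $\Omega(N^{0.9}\sqrt\ell)$ queries.

We encode $y$ in three steps. A word $X$ lets a factorization choose $d$ leaves. A word $R$ checks that these leaves belong to one satisfied term. Finally, $S$ makes the visits to the leaves compulsory.

\paragraph{Choosing leaves}
Let $h$ be a sufficiently large integer, $h'=(d+1)h$ and $B=4(h+h')+1$. To build $T$, start with the complete 4-ary tree of height $h$. Below each of its leaves attach a path of $B$ edges, whose last edge we call a \emph{gate}. Below each gate attach a complete 4-ary tree of height $h'$, and below each leaf of these trees attach another path of $B$ edges. We refer to both kinds of paths as \emph{long paths}.

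A \emph{visit} to a leaf $\lambda$ of $T$ is a factorization of $w$ into palindromes in which some factor is a single $\lf$ at $\lambda$. We say that the last such factor is \emph{marked}. A visit is \emph{shortest} if it has the fewest factors among the visits to $\lambda$.

\begin{lemm}\label{lem:visit}
In every visit to $\lambda$, some factor is a single letter crossing the gate above $\lambda$. A shortest visit has fewer than $6B$ factors, has no cut at any other leaf, and has no single-letter factor crossing any other gate.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:tree}, the factors that are single edge letters form a closed walk from the root, and this walk passes through the nodes of all cuts. In a visit to $\lambda$, it traverses both long paths above $\lambda$ twice, which takes $4B$ factors. Reaching another leaf or crossing another gate would take at least $2B$ more.

On the other hand, we obtain a visit by expanding the definition of $w$ once at each ancestor of $\lambda$. This gives eight factors for each node with four children, two for each node with one child, and one for $\lambda$. The total is $8(h+h')+4B+1=6B-1$.
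\end{proof}

Fix a shortest visit to each leaf. Its \emph{type} consists of the number of its factors and the parity of the number of factors before the marked one. There are at most $12B$ types. Applying the pigeonhole principle twice, we find one type and at least $4^h/(12B)$ gates, each of which has at least $4^{h'}/(12B)$ leaves of this type below it.

Let $N$ be the largest even number not exceeding $4^h/(12B)$, and number $N$ of these gates from $1$ to $N$. For large $h$ we have $4^{h'}/(12B)\ge4^{dh}\ge m$. So for each $j\in[1..d]$ we can choose distinct leaves $\lambda(1,j),\dots,\lambda(m,j)$ of the selected type, with $\lambda(\tau,j)$ below gate number $i(\tau,j)$.

We obtain $W$ from $w$ by adding, where necessary, one new letter in front and a different new letter at the end. Such letters are factors on their own in every factorization. We add them so that the fixed visits of the selected type have an even number $q$ of factors, with an odd number of factors before the marked one. Let
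\[
X=W_1\cdots W_d\qquad\text{and}\qquad k_0=dq+2,
\]
where $W_1,\dots,W_d$ are copies of $W$ over disjoint alphabets. Note that $k_0$ is even, that $k_0=\Oh{h}$, and that every palindrome in $X$ lies within one copy.

\paragraph{Checking a term}
Let $M=m+1$, and let $\ta,0,1,\sigma_1,\dots,\sigma_d$ be new letters. We replace each letter $e$ of $X$ by a \emph{block} as follows.
\begin{itemize}
\item If $e$ lies in $W_j$ and stays at $\lambda(\tau,j)$, its block is $\ta^\tau\sigma_j\ta^\tau$.
\item If $e$ crosses gate number $i$ downwards, its block is $\ta^M0^\ell\,e\,y_i\,\ta^M$. For an upward crossing, the block is the reverse of this string.
\item Otherwise its block is $\ta^Me\,\ta^M$.
\end{itemize}
Let $R$ be the concatenation of the blocks, with $\ta^{2M+1}$ added at both ends.

The middle letter of a block is its \emph{core}. For every cut there is exactly one block boundary that no core separates from it. The \emph{offset} of the cut is its signed distance from this boundary, positive if the cut lies to the right.

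\begin{lemm}\label{lem:R}
\begin{enumerate}
\item[\rm(1)] If $y$ satisfies $f$, then $R$ has a factorization into $k_0$ palindromes with marked factors $\sigma_1,\dots,\sigma_d$, each of which has an odd index in the list of factors. Any other factor of length one is a letter $\sigma_j$ that precedes the marked $\sigma_j$.
\item[\rm(2)] If $R$ has a factorization into at most $k_0$ palindromes that includes each of $\sigma_1,\dots,\sigma_d$ as a factor, then $y$ satisfies $f$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $\tau$ be a satisfied term. Factor $X$ by using the fixed visit to $\lambda(\tau,j)$ in each $W_j$. The blocks of each factor form a palindrome. For nontrivial factors this follows from Lemma~\ref{lem:tree}. A single-letter factor can cross a gate in $W_j$ only if it is gate number $i(\tau,j)$, by Lemma~\ref{lem:visit}, and the input in its block is then $0^\ell$.

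For $i=0,\dots,dq$, shift the cut that follows the first $i$ factors to offset $(-1)^{i+1}\tau$. By Lemma~\ref{lem:visit}, every block adjacent to one of these cuts begins and ends with at least $\tau$ letters $\ta$. So each factor gains or loses $\ta^\tau$ at both ends and remains a palindrome. The leftover runs of $\ta$ at the two ends of $R$ give two more factors.

A marked factor is preceded by an odd number of factors of $X$. It therefore shrinks to $\sigma_j$ and has an odd index in the factorization of $R$. Since $\tau<M$, a factor of length one can arise only from a single $\lf$ at $\lambda(\tau,j)$, and the marked factor is the last of these in $W_j$.

(2) The first and last runs of $\ta$ in $R$ have length $3M+1$, and all other runs have length at most $2M$. Hence a palindromic prefix or suffix containing a letter other than $\ta$ would be all of $R$. This is impossible for a factor in our factorization, so its first and last factors contain no core.

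Erase the letters $\ta$, $0$ and $1$, and turn each $\sigma_j$ back into the letter $\lf$ of $W_j$. The factors that contain a core become a factorization of $X$ into palindromes. In $W_j$, this factorization visits a leaf $\lambda(\tau_j,j)$ at which $R$ has the factor $\sigma_j$, so it has at least $q$ factors there. Since $k_0=dq+2$, every factor except the first and the last contains a core.

Consider such a factor, with offsets $r$ and $r'$ at its left and right ends. By Lemma~\ref{lem:tree}, the blocks of its first and last cores have the same length, say $2b+1$. The factor has $b-r$ letters before its first core and $b+r'$ letters after its last core. As it is a palindrome, $r'=-r$. Thus the offsets of all cuts between factors have the same absolute value $\tau$.

The factor $\sigma_j$ starts at offset $\tau_j$, so $\tau_j=\tau$ for every $j$. By Lemma~\ref{lem:visit}, for each $j$ some factor has only one core, and this core crosses gate number $i(\tau,j)$. The ends of this factor have offsets of absolute value $\tau<M$, so it is the block of the gate with equally many letters $\ta$ added or removed at both ends. It is a palindrome only if $y_{i(\tau,j)}=0^\ell$. Hence term $\tau$ is satisfied.
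\end{proof}

\paragraph{Forcing the visits}
Let $t_0,\dots,t_d$ be new letters, and define a morphism $\varphi$ on the letters of $R$ by
\begin{align*}
\varphi(\sigma_j)&=t_0\cdots t_{j-1}\,t_jt_jt_j\,t_{j-1}\cdots t_0 &&\text{for } 1\le j\le d,\\
\varphi(e)&=t_0\cdots t_d\;e\;t_d\cdots t_0 &&\text{for every other letter } e.
\end{align*}
Let $S$ be $\varphi(R)\,t_0\cdots t_d$ without its first letter. From now on, blocks are the images of letters under $\varphi$, with cores and offsets defined as before. The left end of $S$ has offset $1$ and the right end has offset $d+1$.

\begin{lemm}\label{lem:S}
If $y$ satisfies $f$, then $S\in\Pal_{>1}^{k_0}$. Conversely, if $S$ is a concatenation of at most $k_0$ nontrivial palindromes, then $y$ satisfies $f$.
\end{lemm}

\begin{proof}
Take the factorization of $R$ from Lemma~\ref{lem:R}(1), and let $\mu_i$ be the number of marked factors among its first $i$ factors. In $S$, place the $i$th cut at the corresponding block boundary with offset $(-1)^i(1+\mu_i)$. For $i=0$ and $i=k_0$ these are the ends of $S$.

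The marked factor $\sigma_j$ has an odd index, so it runs from offset $j$ to offset $-(j+1)$ and becomes $t_jt_j$. The two ends of an unmarked factor $P$ have opposite offsets, of some absolute value $o\le d+1$. Every block adjacent to these cuts has at least $o$ letters on each side of its core, because $o\le j+1$ next to a letter $\sigma_j$. So $P$ becomes $\varphi(P)$, symmetrically shortened or extended, which is a palindrome. It is nontrivial if $|P|\ge2$. Otherwise $P=\sigma_j$ and $o=j$, so it contains $t_jt_jt_j$. This proves the first claim.

For the converse, we classify the nontrivial palindromes in $S$. Equal adjacent letters occur only at block boundaries and within the triples $t_jt_jt_j$. The only letters whose two neighbors are equal are the cores. So there are two kinds of nontrivial palindromes.

A palindrome of the first kind is $t_jt_j$ inside a triple; it cannot be extended. It contains exactly one core, which stands for $\sigma_j$, and the offsets of its ends have absolute values $j$ and $j+1$, in some order.

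A palindrome of the second kind is centered at a block boundary or a core. When we read a block from either end, its core is the first letter that departs from the sequence $t_0,t_1,\dots,t_d$, and the letters up to the core identify the block. Thus the two halves of the palindrome are divided into blocks symmetrically. Its ends have opposite offsets, and its cores, if any, stand for a palindrome in $R$.

In a factorization of $S$ into nontrivial palindromes, the absolute value of the offset must change from $1$ to $d+1$. So for every $j$ there is a factor $t_jt_j$ of the first kind. Replace each factor by the letters of $R$ for which its cores stand, and drop the empty factors. We get a factorization of $R$ into at most $k_0$ palindromes that includes every $\sigma_j$ as a factor, and Lemma~\ref{lem:R}(2) applies.
\end{proof}

\begin{thrm}\label{thm:lower}
There is a constant $\varepsilon>0$ such that, for $1\le k\le\log n$ and over a fixed alphabet, recognizing $\Pal_{>1}^k$ requires $\Omega(2^{\varepsilon k}\sqrt n)$ quantum queries.
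\end{thrm}

\begin{proof}
The size of the alphabet of $S$ depends only on the constant $d$. The word $w$ has $2\cdot7^h$ gate crossings, and both $|w|$ and $M$ are $2^{\Oh{h}}$. So there is a constant $D\ge3$ such that $k_0\le Dh$ and $|S|\le D\,7^h\ell+2^{Dh}$. Choose
\[
h=\lfloor k/(2D)\rfloor\qquad\text{and}\qquad\ell=\lfloor n/(2D\,7^h)\rfloor .
\]
If $h$ is too small for the construction, then $k=\Oh{1}$ and Lemma~\ref{lem:sqrt} suffices. Otherwise $k_0<k$ and $|S|\le n/2+\sqrt n$.

Extend $S$ to length $n$ by appending $k-k_0$ runs, each of length at least two, that cycle through three new letters. Every palindrome meeting this suffix lies within one run. By Lemma~\ref{lem:S}, the extended string is in $\Pal_{>1}^k$ if and only if $y$ satisfies $f$. Since $N=\Omega(4^h/h)$, the number of queries is
\[
\Omega(N^{0.9}\sqrt\ell)=\Omega\big((4^h/h)^{0.9}\,7^{-h/2}\sqrt n\big)=\Omega(1.3^h\sqrt n).\qedhere
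\]
\end{proof}

Theorems~\ref{thm:queries}, \ref{thm:array} and~\ref{thm:lower} show where the quadratic speedup ends for the two problems. For $k\le\log n$, they can be solved with $\Ot{\sqrt n}$ queries if and only if $k=\Oh{\log\log n}$, and with $n^{1/2+o(1)}$ queries if and only if $k=o(\log n)$. Lemma~\ref{lem:S} depends on the exclusion of single-letter factors, and we leave open whether $\Pal^k$ itself can be recognized with $k^{\Oh{1}}\Ot{\sqrt n}$ queries.

\end{document}
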